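\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Log canonicity of the base]{A short proof of the log canonicity of the base of an lc-trivial fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem on the singularities of the base of an lc-trivial fibration, which implies that the base of a log canonical Mori fiber space is log canonical. The proof applies Koll\'ar's vanishing theorem, in its logarithmic form, and duality to one sheaf of rank one. It uses no canonical bundle formula, no variation of Hodge structure, and no minimal model program.
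\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Let $(X,\Delta)$ be a $\mathbb Q$-factorial log canonical pair and let $f:X\to Y$ be the contraction of a $(K_X+\Delta)$-negative extremal ray. If $f$ is birational, then the minimal model program continues with another log canonical pair. If $\dim Y<\dim X$, then the program stops, and one wants to know the singularities of $Y$. Fujino described them by means of the following theorem, of which we give a new proof.

\begin{thm}[{\cite[Theorem 1.1]{fujino-remarks}}]\label{thm-main}
Let $f:X\to Y$ be a proper surjective morphism from a smooth variety, and let $(X,\Delta)$ be a sub log canonical pair whose divisor $\Delta$ has simple normal crossing support. Suppose that
$$
f_*\mathcal O_X(\lceil -\Delta^{<1}\rceil)\simeq \mathcal O_Y,
\qquad K_X+\Delta\sim_{\mathbb Q,f}0,
$$
and that $K_Y$ is $\mathbb Q$-Cartier. Then $Y$ is log canonical. If in addition all log canonical centers of $(X,\Delta)$ dominate $Y$, then $Y$ is log terminal.
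\end{thm}

\begin{cor}[{\cite[Section 1]{fujino-remarks}}]\label{cor-fano}
Let $(X,\Delta)$ be a $\mathbb Q$-factorial log canonical pair and let $f:X\to Y$ be the contraction of a $(K_X+\Delta)$-negative extremal ray with $\dim Y<\dim X$. Then $Y$ is log canonical. It is log terminal if all log canonical centers of $(X,\Delta)$ dominate $Y$.
\end{cor}

The proof in \cite{fujino-remarks} rests on the b-nefness of the moduli part of an lc-trivial fibration (\cite{ambro-boundary}, \cite[Theorem 3.6]{fujino-gongyo}). That theorem needs semistable reduction in codimension one, the identification of the moduli part with an extended Hodge bundle compatibly with base change, and the semipositivity theorem of \cite{fujino-higher}, which comes from variations of mixed Hodge structure.

We do not use the moduli part at all. On a resolution $\sigma:V\to Y$ we write down a sheaf $\mathcal F$ of rational functions such that $\sigma_*\mathcal F\subset \mathcal O_Y(K_Y)$. This inclusion is easy, because it can be checked on the smooth locus of $Y$. The vanishing theorem gives $R^i\sigma_*\mathcal F=0$ for $i>0$, so duality lifts the inclusion to $\mathcal F\subset\mathcal O_V(K_V)$. At the generic point of a prime divisor of $V$, the lifted inclusion is the required bound on the discrepancy.

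\begin{rem}[Known results]
The use of direct images of canonical sheaves to study the base of a contraction goes back to Koll\'ar, who obtained rational singularities in this way (\cite[Corollary 7.4]{kollar-higher}). The sub kawamata log terminal case of Theorem \ref{thm-main} was treated in \cite{fujino-applications} by Kawamata's positivity theorem.

Another approach goes through Du Bois singularities, since a normal Du Bois variety with Cartier canonical divisor is log canonical (\cite{kovacs-db}). The base is Du Bois by \cite[Theorem 1.5]{kollar-kovacs} when the boundary is effective, and by \cite{fujino-liu} in general. The first of these papers uses the minimal model program, and the second uses variations of mixed Hodge structure.

When $\Delta$ is effective over the generic point of $Y$, the moduli part is now known to be b-semi-ample (\cite{bfmt}; see also \cite{hls}). This gives more than Theorem \ref{thm-main} in that case, but it lies much deeper than b-nefness.
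\end{rem}

\begin{rem}[Sources of the method]
Both of our tools are standard. Lemma \ref{lem-lift} is a variant of the duality argument used for rational singularities; see \cite[Section 11]{kollar-pairs}, \cite{kovacs-rational}, and, for the structure sheaf, \cite[Lemma 3.4]{bkr}. McDonald \cite{mcdonald} detects multiplier ideals by homomorphisms out of direct images of canonical sheaves under alterations, which is a generically finite relative of our argument. Rank one direct images similar to $\mathcal F$ occur in the study of the moduli part (\cite[Lemma 5.2]{ambro-boundary}, \cite[Remark 3.9]{fujino-gongyo}). Our contribution is the observation that the $\sigma$-acyclicity of a suitable such sheaf can replace nefness in the proof of Theorem \ref{thm-main}.
\end{rem}

Section \ref{sec-pre} fixes the notation, Section \ref{sec-tools} presents the two tools, and Section \ref{sec-proof} contains the proofs of Corollary \ref{cor-fano} and Theorem \ref{thm-main}. Section \ref{sec-appendix} is an appendix, which experts may skip. It recalls how the vanishing theorem follows from the injectivity theorem of Esnault and Viehweg for $H^1$ of a line bundle on a smooth projective variety. That injectivity theorem is our only input from Hodge theory.

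All varieties are irreducible algebraic varieties over $\mathbb C$. Our notation follows \cite{kollar-mori} and \cite{fujino-remarks}.

\section{Preliminaries}\label{sec-pre}

\begin{say}[Divisors and pairs]
For a $\mathbb Q$-divisor $D=\sum d_iD_i$ with distinct prime components $D_i$, we write $D^{<1}=\sum_{d_i<1}d_iD_i$ and $\{D\}=D-\lfloor D\rfloor$. We call $D$ an {\em snc boundary} if $0\leq d_i\leq 1$ for all $i$ and $\Supp D$ has simple normal crossings. For an integral divisor $D$, we always regard $\mathcal O(D)$ as a sheaf of rational functions.

Let $\mu:Z\to X$ be a proper birational morphism of normal varieties, and write $K_Z+\Delta_Z=\mu^*(K_X+\Delta)$. The {\em discrepancy} of a prime divisor $P$ on $Z$ is $a(P,X,\Delta)=-\mult_P\Delta_Z$. The pair $(X,\Delta)$ is {\em sub log canonical} if all discrepancies are $\geq -1$, and {\em log canonical} if moreover $\Delta\geq 0$. Its {\em log canonical centers} are the sets $\mu(P)$ with $a(P,X,\Delta)=-1$. A normal variety $Y$ with $K_Y$ $\mathbb Q$-Cartier is {\em log canonical} (resp.~{\em log terminal}) if $a(E,Y,0)\geq -1$ (resp.~$>-1$) for all prime divisors $E$ over $Y$.
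\end{say}

\begin{say}[The direct image condition]\label{say-natural}
The divisor $N=\lceil-\Delta^{<1}\rceil$ in Theorem \ref{thm-main} is effective. As usual, we read the hypothesis as saying that the natural inclusion $\mathcal O_Y\subset f_*\mathcal O_X(N)$ is an equality. Then $f_*\mathcal O_X=\mathcal O_Y$, so $Y$ is normal.

An abstract isomorphism is no more general. Indeed, a generator of $f_*\mathcal O_X(N)$ has the form $1/u$ with $u$ regular on $Y$, so $0\leq \operatorname{div}(f^*u)\leq N$. Replacing $\Delta$ by $\Delta+\operatorname{div}(f^*u)$ makes the natural inclusion an equality, and it preserves the other hypotheses and the log canonical centers.
\end{say}

\section{Vanishing and duality}\label{sec-tools}

We need only the following case of the logarithmic form of Koll\'ar's vanishing theorem. The general statement is due to Koll\'ar, Esnault--Viehweg, Ambro, and Fujino, and it already underlies the contraction theorem for log canonical pairs. A proof of our case is included in Section \ref{sec-appendix}.

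\begin{thm}[{\cite[Theorem 6.3 (ii)]{fujino-fundamental}}]\label{thm-vanishing}
Let $g:Z\to V$ and $\sigma:V\to Y$ be projective morphisms of varieties with $Z$ smooth. Let $L$ be a Cartier divisor on $Z$ such that
$$
L\sim_{\mathbb Q}K_Z+B+g^*A,
$$
where $B$ is an snc boundary and $A$ is a $\sigma$-ample $\mathbb Q$-Cartier $\mathbb Q$-divisor. Then $R^i\sigma_*(g_*\mathcal O_Z(L))=0$ for all $i>0$.
\end{thm}

The next lemma turns information in codimension one on $Y$ into information along exceptional divisors.

\begin{lem}\label{lem-lift}
Let $\sigma:V\to Y$ be a resolution of a normal variety, and put $K_Y=\sigma_*K_V$. Let $\mathcal F$ be a coherent sheaf of rational functions on $V$ with $R^i\sigma_*\mathcal F=0$ for all $i>0$. If $\sigma_*\mathcal F\subset\mathcal O_Y(K_Y)$, then $\mathcal F\subset\mathcal O_V(K_V)$.
\end{lem}

\begin{proof}
Let $n=\dim Y$. The shifted dualizing complex $\omega_Y^\bullet[-n]$ has no cohomology in negative degrees, and its cohomology in degree zero is $\omega_Y=\mathcal O_Y(K_Y)$. Since $R\sigma_*\mathcal F\simeq\sigma_*\mathcal F$, Grothendieck duality (\cite[Chapter VII, \S 3]{hartshorne}) gives
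$$
\Hom(\mathcal F,\omega_V)\simeq
\Hom(R\sigma_*\mathcal F,\omega_Y^\bullet[-n])\simeq
\Hom(\sigma_*\mathcal F,\omega_Y),
$$
compatibly with restriction to open subsets of $Y$. Hence there is a homomorphism $\mathcal F\to\mathcal O_V(K_V)$ which agrees with the given inclusion where $\sigma$ is an isomorphism. It therefore sends every local section of $\mathcal F$ to the same rational function.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

The corollary follows from the theorem as in \cite[Section 4]{fujino-remarks}.

\begin{proof}[Proof of Corollary \ref{cor-fano}]
The variety $Y$ is $\mathbb Q$-factorial by the usual argument (see \cite[Proposition 3.36]{kollar-mori}). We may take $Y$ affine and, after lowering the coefficients slightly, $\Delta$ rational. Let $\mu:Z\to X$ be a log resolution and write $K_Z+\Delta_Z=\mu^*(K_X+\Delta)$. For a large and divisible $k$, let $H$ be a general member of the free linear system $|-k(K_Z+\Delta_Z)|$, and put $\Gamma=\Delta_Z+\frac1kH$. Then $K_Z+\Gamma\sim_{\mathbb Q}0$, the divisor $\lceil-\Gamma^{<1}\rceil$ is effective and $\mu$-exceptional, and each log canonical center of $(Z,\Gamma)$ maps onto one of $(X,\Delta)$. Now apply Theorem \ref{thm-main} to $(Z,\Gamma)\to Y$.
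\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The assertions are local on $Y$. So we may assume that $Y$ is affine and that $K_Y$ and $K_X+\Delta$ are both $\mathbb Q$-linearly trivial.

Let $E$ be a prime divisor over $Y$. Choose a projective resolution $\sigma:V\to Y$ on which $E$ is a divisor, fix $K_V$, and put $K_Y=\sigma_*K_V$. As $\sigma$ is birational and $Y$ is affine, there is an effective divisor $F$ on $V$ such that $-F$ is $\sigma$-ample. By Chow's lemma and resolution of singularities, there is a commutative diagram
$$
\xymatrix{
Z\ar[r]^{\mu}\ar[d]_{g}\ar[dr]^{h} & X\ar[d]^{f}\\
V\ar[r]_{\sigma} & Y
}
$$
in which $Z$ is smooth, $\mu$ is birational, $h$ is projective, and
$$
\Supp\Delta_Z\cup\Supp h^*K_Y\cup\Supp g^*F
$$
has simple normal crossings. Here $K_Z+\Delta_Z=\mu^*(K_X+\Delta)$. Let $S$ be the sum of the components of $\Delta_Z$ which have coefficient one and dominate $Y$. We define
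$$
\Theta=\Delta_Z-S-h^*K_Y,\qquad
L=-\lfloor\Theta\rfloor,\qquad
\mathcal F=g_*\mathcal O_Z(L).
$$

\begin{step}\label{step1}
We show that $R^i\sigma_*\mathcal F=0$ for all $i>0$.

Since $K_Z+S+\Theta\sim_{\mathbb Q}0$, we have
$$
L\sim_{\mathbb Q}K_Z+(S+\{\Theta\}+\varepsilon g^*F)+g^*(-\varepsilon F)
$$
for every rational number $\varepsilon$. No component of $S$ occurs in $\Theta$ or in $g^*F$. Thus $S+\{\Theta\}+\varepsilon g^*F$ is an snc boundary for $0<\varepsilon\ll1$, and Theorem \ref{thm-vanishing} applies.
\end{step}

\begin{step}\label{step2}
We show that $\sigma_*\mathcal F\subset\mathcal O_Y(K_Y)$.

The equality $\mu_*\Delta_Z=\Delta$ gives
$$
h_*\mathcal O_Z(\lceil-\Delta_Z^{<1}\rceil)\subset
f_*\mathcal O_X(\lceil-\Delta^{<1}\rceil)=\mathcal O_Y.
$$
Over the smooth locus $U$ of $Y$, the divisor $K_Y$ is Cartier, so
$$
L=h^*K_Y+\lceil S-\Delta_Z\rceil\leq h^*K_Y+\lceil-\Delta_Z^{<1}\rceil
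\quad\text{on } h^{-1}(U).
$$
By the projection formula, the desired inclusion holds on $U$. It then holds on $Y$, because $Y\setminus U$ has codimension at least two. In particular, the sections of $\mathcal F$ lie in $\mathbb C(Y)=\mathbb C(V)$.
\end{step}

\begin{step}\label{step3}
We bound the discrepancy of $E$.

By Steps \ref{step1} and \ref{step2} and Lemma \ref{lem-lift}, we have $\mathcal F\subset\mathcal O_V(K_V)$. So $\mathcal F$ does not contain $\mathcal O_V(K_V+E)$ on any neighborhood of the generic point of $E$. Hence the integral divisor $g^*(K_V+E)-L$ has coefficient at least one along some prime divisor $P$ with $g(P)\supset E$. Since $-L\leq\Theta$, we obtain
$$
1\leq\mult_P\bigl(\Delta_Z-S+g^*(K_V-\sigma^*K_Y+E)\bigr).
$$
If $P$ dominated $V$, the right-hand side would be $\mult_P(\Delta_Z-S)$, which is less than one by the choice of $S$. Therefore $g(P)=E$. With $m=\mult_Pg^*E>0$, the inequality becomes
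\begin{equation}\label{eq-main}
m\bigl(a(E,Y,0)+1\bigr)\geq a(P,X,\Delta)+1.\tag{$\spadesuit$}
\end{equation}
\end{step}

The right-hand side of \eqref{eq-main} is nonnegative, so $a(E,Y,0)\geq-1$. Thus $Y$ is log canonical. If $a(E,Y,0)=-1$, then $a(P,X,\Delta)=-1$, and $\mu(P)$ is a log canonical center of $(X,\Delta)$ whose image is $\sigma(E)\neq Y$. Hence $Y$ is log terminal when all log canonical centers dominate $Y$.
\end{proof}

\begin{rem}[Comparison with the original proof]
Let $B_V$ be the discriminant divisor of $(Z,\Delta_Z)\to V$. Then \eqref{eq-main} gives $a(E,Y,0)\geq-\mult_EB_V$, which is the inequality that \cite{fujino-remarks} derives from the nefness of the moduli part. Our argument reaches it directly. It does not prove nefness, and it does not construct a boundary divisor on $Y$ as in \cite[Theorem 1.2]{fujino-remarks}.
\end{rem}

\section{Appendix}\label{sec-appendix}

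We recall the standard proof of Theorem \ref{thm-vanishing}, following the method of \cite{kollar-higher} and \cite{fujino-fundamental}, so that the reader can see that no semipositivity theorem is involved. It starts from the injectivity theorem, which is a consequence of the $E_1$-degeneration of the logarithmic Hodge to de Rham spectral sequence.

\begin{thm}[{\cite[Theorem 5.1]{ev}; see also \cite[Theorem 1.4]{fujino-injectivity}}]\label{thm-inj}
Let $Z$ be a smooth projective variety, $B$ an snc boundary, and $L$ a Cartier divisor with $L\sim_{\mathbb Q}K_Z+B$. If $D$ is an effective divisor with $\Supp D\subset\Supp\{B\}$, then the natural map
$$
H^1(Z,\mathcal O_Z(L))\to H^1(Z,\mathcal O_Z(L+D))
$$
is injective.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-vanishing}]
Put $\mathcal F=g_*\mathcal O_Z(L)$.

Suppose first that $Y$ is a point. We use induction on $\dim Z$, the case $\dim Z=0$ being trivial. Take a large and divisible $k$ and a general $H\in|kA|$, and put $D=g^*H$. Then $\mathcal F(H)$ has no higher cohomology, $D$ is smooth (possibly empty), and $B+D$ is an snc boundary. As $H$ contains no associated point of $R^1g_*\mathcal O_Z(L)$, the sequence
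$$
0\to\mathcal F\to\mathcal F(H)\to g_*\mathcal O_D(L+D)\to0
$$
is exact. By adjunction and the induction hypothesis for the components of $D$, the last sheaf has no higher cohomology. Hence $H^i(V,\mathcal F)=0$ for $i\geq2$. Next consider
$$
H^1(V,\mathcal F)\to H^1(Z,\mathcal O_Z(L))\to H^1(Z,\mathcal O_Z(L+D)).
$$
The first map is injective by the Leray spectral sequence. The second is injective by Theorem \ref{thm-inj} for the boundary $B+\frac1kD$. The composite factors through $H^1(V,\mathcal F(H))=0$, so $H^1(V,\mathcal F)=0$.

Suppose next that $Y$ is projective, with an ample Cartier divisor $M$. For $k\gg0$, the divisor $A+k\sigma^*M$ is ample. Serre vanishing and the first case give
$$
H^0(Y,(R^i\sigma_*\mathcal F)(kM))\simeq H^i(V,\mathcal F(k\sigma^*M))=0
\qquad(i>0).
$$
Since $(R^i\sigma_*\mathcal F)(kM)$ is globally generated for $k\gg0$, it is zero.

In general, we may assume that $Y$ is affine. Let $\overline Y$ be a projective closure of $Y$. Embed $V$ in $\mathbb P^r\times Y$ by a multiple of $A$, and let $\overline V$ be its closure in $\mathbb P^r\times\overline Y$. Up to $\mathbb Q$-linear equivalence, $A$ extends to a $\mathbb Q$-Cartier $\mathbb Q$-divisor $\overline A$ which is ample over $\overline Y$. Choose a smooth projective compactification $\overline Z$ of $Z$ such that $g$ extends to $\overline g:\overline Z\to\overline V$ and such that $\overline Z\setminus Z$ is a divisor whose union with $\Supp\overline B$ has simple normal crossings. Here $\overline B$ and $\overline L$ denote the closures of $B$ and $L$. Then
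$$
\overline L\sim_{\mathbb Q}K_{\overline Z}+\overline B+G+\overline g^*\overline A
$$
for a $\mathbb Q$-divisor $G$ supported on $\overline Z\setminus Z$. The projective case applies to $\overline L-\lfloor G\rfloor$ and the snc boundary $\overline B+\{G\}$. By properness, $V$ and $Z$ are the full inverse images of $Y$, so restricting to $Y$ finishes the proof.
\end{proof}

\end{document}
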